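\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{The optimal degree of self-similar Borel groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the degrees in which the triangular groups $PU(m,A)$ of Kochloukova and Sidki are transitive self-similar. The least one is $p^{m-1}$, and a finite automaton attains it. We solve the same problem for $S$-arithmetic Borel groups of rank at least two, outside some small characteristics, and we decide over which domains a finitely generated Borel group is transitive self-similar.
\end{abstract}

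\maketitle

\section{Introduction}

In this paper we determine on which trees the $S$-arithmetic Borel groups act self-similarly. A group $G$ is self-similar of degree $d$ if it acts faithfully on the rooted $d$-ary tree and the states of its elements belong to $G$. The action is transitive if it is transitive on the first level, and finite-state if every element has finitely many states. A finitely generated group with a faithful, transitive, finite-state self-similar action is a transitive automata group.

For a domain $A$ let $PU(m,A)$ be the group of invertible upper triangular $m\times m$ matrices over $A$ modulo scalars. Kochloukova and Sidki proved in \cite[Theorem A]{KS} that $PU(m,A)$ is a transitive automata group of degree $p^{(m^3-m)/6}$ when $A$ is obtained from $\F_p[x^{\pm1}]$ by inverting finitely many irreducible polynomials coprime to $x-1$. These groups are of interest because, by a theorem of Bux \cite{Bux}, they are of type $F_n$ but not $FP_{n+1}$, where $n$ is the rank of $A^*$. The metabelian case $m=2$ goes back to Bartholdi, Neuhauser and Woess \cite{BNW}, and it was developed further by Skipper, Witzel and Zaremsky \cite{SWZ} and by Caprace and Vast \cite{CV}. Lower bounds for the degree were obtained for certain $p$-adic analytic groups by Noseda and Snopce \cite{NoSn}. We know of none in the literature for $PU(m,A)$.

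Our first result gives all possible degrees and needs no hypothesis on $x-1$.

\medskip
{\bf Theorem A} {\it Let $P_1,\dots,P_n\in\F_p[x]$, $n\geq1$, be distinct monic irreducible polynomials and $A=\F_p[x,1/P_1,\dots,1/P_n]$. Let $e$ be the least degree of a monic irreducible polynomial different from all $P_i$. For $m,d\geq2$ the following are equivalent:

1) $PU(m,A)$ is a transitive automata group of degree $d$;

2) $PU(m,A)$ is transitive self-similar of degree $d$;

3) $p^{e(m-1)}$ divides $d$.

Moreover, every faithful self-similar action of $PU(m,A)$, transitive or not, has an orbit on the first level whose size is divisible by $p^{e(m-1)}$.}

\medskip
For the rings of \cite{KS} we have $e=1$, so the optimal degree is $p^{m-1}$. The action that attains it comes from the affine action on $A^{m-1}$, in the manner of Brunner and Sidki \cite{BrS}. The main work is the lower bound.

We treat all root systems at once. Let $\Phi$ be an irreducible reduced root system and $B(\Phi,R)$ the Borel subgroup of the adjoint Chevalley group of type $\Phi$ over a domain $R$. Thus $PU(m,R)=B(A_{m-1},R)$. Throughout we assume that
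\begin{equation}\label{char}
\operatorname{char}R\neq2\ \hbox{ if $\Phi$ has two root lengths,}\qquad \operatorname{char}R\neq3\ \hbox{ if }\Phi=G_2 .
\end{equation}
This is no restriction in types $A$, $D$, $E$. Let $h^\vee$ be the dual Coxeter number. Put $\mu=h^\vee$ for $G_2,F_4,E_8$ and $\mu=h^\vee-1$ otherwise. Let $\nu$ be the least coefficient of a simple root in the sum of the positive roots. The tables of \cite{Bou} give
$$
\begin{array}{c|ccccccccc}
\Phi&A_\ell&B_\ell\ (\ell\ge2)&C_\ell\ (\ell\ge3)&D_\ell\ (\ell\ge4)&E_6&E_7&E_8&F_4&G_2\\ \hline
\mu&\ell&2\ell-2&\ell&2\ell-3&11&17&30&9&4\\
\nu&\ell&2\ell-1&2\ell&2\ell-2&16&27&58&16&6
\end{array}
$$

\medskip
{\bf Theorem B} {\it Let $A$ be the ring of $S$-integers of a global field $K$, with $A^*$ infinite, and let $q$ be the least order of a residue field of $A$. Let $\Phi$ have rank at least $2$ and $G=B(\Phi,A)$.

1) $G$ is transitive self-similar of degree $d$ if and only if $|A/\p|^\mu$ divides $d$ for some maximal ideal $\p$. Every faithful self-similar action of $G$ has an orbit of such a size on the first level. In particular the least degree is $q^\mu$.

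2) Every faithful finite-state self-similar action of $G$ has an orbit of size at least $q^\nu$ on the first level, and in positive characteristic one of size divisible by $q^\nu$. If $K$ is $\mathbb Q$ or a rational function field, then $G$ is a transitive automata group of degree $d$ for every multiple $d$ of $q^\nu$.}

\medskip
Note that $\mu<\nu$ outside type $A$, so there no action of least degree is finite-state. In Section \ref{higher} we let the ring vary.

\medskip
{\bf Theorem C} {\it Let $R$ be an infinite domain such that $G=B(\Phi,R)$ is finitely generated. The following are equivalent:

1) $G$ is a transitive automata group;

2) $G$ is transitive self-similar;

3) $R$ has Krull dimension $1$, or $\Phi=A_1$ and $R$ has positive characteristic.}

\medskip
Several cases with $\Phi=A_1$ were known. Theorems C and D of \cite{KS} give transitive self-similarity in Krull dimension $1$ and for some rings of positive characteristic. Dantas and Sidki showed that $C_p\wr\Z^d$ is transitive self-similar \cite{DS1} and that $\Z\wr\Z$ is not \cite{DS2}. Kochloukova and Luiz \cite{KL} excluded even intransitive actions for certain domains of Krull dimension $2$ and characteristic $0$.

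We do not treat the characteristics excluded by (\ref{char}). We also do not determine the least degree in rank one beyond Theorem A, or the exact least finite-state degree when $K$ is not rational.

\section{Preliminaries}

\subsection{Preliminaries on self-similar groups and virtual endomorphisms}\label{selfsim}

Groups act on the left, and $[g,h]=ghg^{-1}h^{-1}$. The vertices of the tree are the words in a finite alphabet $X$, and the states $g|_w$ are given by $g(ww')=g(w)\,g|_w(w')$. A virtual endomorphism of $G$ is a homomorphism $f:H\to G$ with $[G:H]<\infty$. A subgroup $M$ is $f$-invariant if $M\subseteq H$ and $f(M)\subseteq M$, and $f$ is simple if no non-trivial normal subgroup of $G$ is $f$-invariant. The first two facts below are standard \cite{NS}, \cite{Nek}, \cite{DSS}.

(a) In a self-similar action, a letter $\xi$ with stabilizer $H_\xi$ gives a virtual endomorphism $f_\xi:H_\xi\to G$, $g\mapsto g|_\xi$. The index of $H_\xi$ is the size of the orbit of $\xi$. A normal subgroup that is $f_\xi$-invariant for one letter $\xi$ in each orbit acts trivially on the tree.

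(b) A virtual endomorphism $f:H\to G$ and a left transversal $Y$ of $H$ give a transitive self-similar action with alphabet $Y$. Here $g(y)=y'$ when $gy\in y'H$, and $g|_y=f(y'^{-1}gy)$. This action is faithful if and only if $f$ is simple.

(c) Suppose in addition that $\chi:G\to\Z$ is a homomorphism with $\chi(H)=\Z$. The rules $g(y,j)=(g(y),j+\chi(g))$ and $g|_{(y,j)}=g|_y$ define a transitive action with alphabet $Y\times\Z/r\Z$. It is faithful, or finite-state, whenever the action in (b) is. So in this case every multiple of $[G:H]$ also occurs as a degree.

\subsection{Preliminaries on Borel groups}\label{borel}

Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots, $\theta$ the highest root and $s$ its height. Let $K$ be the field of fractions of $R$. Then $G=B(\Phi,R)=N\rtimes T$, where $T=T(R)=\operatorname{Hom}(\Z\Phi,R^*)$ and the elements of $N$ are uniquely the products $\prod_{\alpha>0}x_\alpha(a_\alpha)$, $a_\alpha\in R$, in a fixed order of increasing height. We regard each root $\alpha$ as a homomorphism $G\to T\to R^*$, so that $tx_\alpha(a)t^{-1}=x_\alpha(\alpha(t)a)$.

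Let $N_k$ be generated by the root subgroups of height at least $k$. By the Chevalley commutator formula \cite{Car}, $\bigoplus_k N_k/N_{k+1}$ is the graded Lie ring $\bigoplus_{\alpha>0}RE_\alpha$ with $[E_\alpha,E_\beta]=n_{\alpha\beta}E_{\alpha+\beta}$. If $\alpha+\beta$ is a root, then $|n_{\alpha\beta}|$ is the least $j>0$ such that $\beta-j\alpha$ is not a root, and $n_{\alpha\beta}\neq0$ in $R$ by (\ref{char}). We write $x_i,E_i$ for $x_{\alpha_i},E_{\alpha_i}$. For every positive root $\alpha\ne\theta$ some $\alpha+\alpha_i$ is a root. Hence
\begin{equation}\label{climb}
\hbox{if $y\ne0$ is homogeneous of degree less than $s$, then $[y,E_i]\neq0$ for some $i$.}
\end{equation}
Taking commutators with the elements $x_i(1)$, we see that every non-trivial normal subgroup of $G$ meets $N_s=x_\theta(R)$ non-trivially. For every ideal $J$ of $R$ the subgroup $x_\theta(J)$ is normal.

Let $\pi_i:G\to R\rtimes R^*$ be the epimorphism that sends $nt$ to the affine map $z\mapsto\alpha_i(t)z+a$, where $a$ is the $E_i$-coordinate of $nN_2$. If $G$ is finitely generated, so is this metabelian quotient. Then $R^*$ is finitely generated and $R$ is a finite module over the subring generated by $R^*$. The converse follows from the series $(N_k)$.

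\subsection{Preliminaries from commutative algebra}

Let $R$ be an infinite finitely generated domain and $R'$ its integral closure in $K$. We use the following standard facts; see \cite{Eis}. The $R$-module $R'$ is finitely generated. The maximal ideals of $R$ have finite index and height $\dim R$. There are finitely many of each index, and their intersection is $0$.

If $\dim R=1$, then $K$ is a global field and $R'$ is its ring of $S$-integers for a finite set $S$ of places, containing the archimedean ones. Conversely, let $A$ be a ring of $S$-integers with $A^*$ infinite. By the unit theorem some unit $u$ has $|u|_v\neq1$ for all $v\in S$, and $A$ is finite over the subring generated by $u^{\pm1}$. So $B(\Phi,A)$ is finitely generated.

\subsection{Preliminaries on root systems}

For a coweight $\lambda\in\operatorname{Hom}(\Z\Phi,\Z)$ put
$$w(\lambda)=\sum_{\alpha>0}\max(\lambda(\alpha),0),\qquad\|\lambda\|=\sum_{\alpha>0}|\lambda(\alpha)|.$$
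Write $\sum_{\alpha>0}\alpha=\sum_i r_i\alpha_i$, so that $\nu=\min r_i$. Then
\begin{equation}\label{twow}
2w(\lambda)=\|\lambda\|+\sum_i r_i\lambda(\alpha_i),\qquad\hbox{and}\qquad\|\lambda\|\geq\nu\ \hbox{ if }\lambda\neq0 .
\end{equation}
The inequality is clear for dominant $\lambda$, and $\|\lambda\|$ is invariant under the Weyl group $W$.

\begin{lemma}\label{roots}
The minimum of $w(\lambda)$ over the coweights with $\lambda(\theta)>0$ is $\mu$.
\end{lemma}

\begin{proof}
Call $\langle\alpha,\theta^\vee\rangle$ the level of $\alpha$. The positive roots other than $\theta$ have level $0$ or $1$. Since $\sum_{\alpha>0}\langle\alpha,\theta^\vee\rangle=2h^\vee-2$, the roots of level $1$ form $h^\vee-2$ pairs $\{\alpha,\theta-\alpha\}$. The root $\theta$ and each pair contribute at least $\lambda(\theta)$ to $w(\lambda)$. So $w(\lambda)\geq h^\vee-1$, and equality forces $\lambda(\theta)=1$ and $\lambda(\alpha)\in\{0,1\}$ on level $1$.

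Suppose equality holds for $G_2$, $F_4$ or $E_8$. All coefficients of $\theta$ are at least $2$, so passing to a dominant conjugate shows that $\lambda(\gamma)\geq2$ for some root $\gamma$. This root has level $0$. The roots of non-zero level span a $W$-invariant subspace, hence the whole space. So some $\alpha$ of level $1$ is not orthogonal to $\gamma$. Its reflection $s_\gamma\alpha$ has level $1$ and $|\lambda(\alpha)-\lambda(s_\gamma\alpha)|\geq2$, a contradiction. Thus $w(\lambda)\geq\mu$ in all types.

It remains to attain the bound. For $G_2,F_4,E_8$ take $\lambda=\beta^\vee$, with $\beta$ a long root of level $1$. In the other types take a fundamental coweight with $\lambda(\theta)=1$. Reflections in roots of level $0$ fix $\theta$, and by applying them we may assume that $\lambda\leq0$ on the positive roots of level $0$. Now $\lambda(\theta)=1$ and $|\lambda(\alpha)|\le1$ for every root $\alpha$, except for $\pm\beta$ in the first case. So each pair contributes $1$, except that $\{\beta,\theta-\beta\}$ contributes $2$. Hence $w(\lambda)=\mu$.
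\end{proof}

\section{The structure of virtual endomorphisms}\label{structure}

In this section $G=B(\Phi,R)$ is finitely generated, $R^*$ is infinite and $f:H\to G$ is a virtual endomorphism. Choose $m_0\geq1$ such that $T_0=\{t^{m_0}\mid t\in T\}$ lies in $H$. Let $U$ be the group of $m_0$-th powers in $R^*$ and $\Lambda$ the subring it generates. Then $R$ is a finite $\Lambda$-module, and $\alpha(T_0)=U$ for every root $\alpha$.

Each set $\{a\in R\mid x_\alpha(a)\in H\}$ is a $\Lambda$-submodule of finite index, so it contains $\mathfrak aR$ for an ideal $\mathfrak a$ of finite index in $\Lambda$. Hence there is an ideal $I$ of finite index in $R$ with $x_\alpha(I)\subseteq H$ for all $\alpha>0$. Fix $u\in U\setminus\{1\}$ and put $J=(u-1)I$. Then $x_\alpha(J)\subseteq[H,H]$, so
\begin{equation}\label{intoN}
f(x_\alpha(J))\subseteq N .
\end{equation}

We call $f$ {\it degenerate} if its kernel contains $x_\theta(J')$ for some non-zero ideal $J'$. We call $f$ {\it standard} if there are a field endomorphism $\varphi$ of $K$ with $\varphi(R')\subseteq R'$, an automorphism $\sigma$ of $\Phi$ that permutes the simple roots, and $c\in T(K)$, such that:

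\smallskip
(i) $(\sigma\alpha)(f(g))=\varphi(\alpha(g))$ for all $g\in H$ and $\alpha\in\Phi$;

(ii) if $n\in H\cap N_k$ has class $\sum a_\alpha E_\alpha$ modulo $N_{k+1}$, then $f(n)$ lies in $N_k$ and has class $\sum\pm\alpha(c)\varphi(a_\alpha)E_{\sigma\alpha}$. The signs depend only on $\alpha$ and are $+$ for simple roots.
\smallskip

We write $c_i=\alpha_i(c)$ and $\sigma\alpha_i=\alpha_{\sigma(i)}$. The index $[N:N\cap H]$ divides $[G:H]$, and it is the product of the indices of the images of $H\cap N_k$ in $N_k/N_{k+1}$. So for standard $f$
\begin{equation}\label{index}
\prod_{\alpha>0}\big[R:\{a\in R\mid\alpha(c)\varphi(a)\in R\}\big]\quad\hbox{divides}\quad[G:H].
\end{equation}

In the next proof the ring structure is recovered from commutators, an idea that goes back to Mal'cev.

\begin{prop}\label{rigid}
If $\ell\geq2$ and $f$ is not degenerate, then $f$ is standard.
\end{prop}

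\begin{proof}
{\bf Step 1.} For $a\in J$ let $\sum_jf_{ij}(a)E_j$ be the class of $f(x_i(a))$ modulo $N_2$. The maps $f_{ij}$ are additive, and
\begin{equation}\label{equiv}
f_{ij}(\alpha_i(t)a)=\alpha_j(f(t))\,f_{ij}(a)\qquad\hbox{for }t\in T_0 .
\end{equation}
Suppose that $f_{kj}\neq0$ and $i\neq k$. Take $t\in T_0$ with $\alpha_k(t)=1$ and $\alpha_i(t)=u$. Then $\alpha_j(f(t))=1$, so $f_{ij}$ vanishes on $(u-1)J$. After replacing $J$ by $(u-1)J$, for each $j$ there is at most one $i$ with $f_{ij}\neq0$.

{\bf Step 2.} Write $\theta=\alpha_{i_1}+\dots+\alpha_{i_s}$ so that all partial sums are roots. Here $s\geq2$ and every index occurs. For $a_1,\dots,a_s\in J$ the left-normed commutator of the elements $x_{i_k}(a_k)$ is $x_\theta(\kappa a_1\cdots a_s)$, where $\kappa$ is an integer that is non-zero in $R$. Its image under $f$ lies in $N_s$ and is given by the bracket of the elements $\sum_jf_{i_kj}(a_k)E_j$.

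As $f$ is not degenerate, these brackets do not all vanish. So for each $i$ some $f_{ij}$ is non-zero. By Step 1 there is a permutation $\sigma$ such that $h_i=f_{i\sigma(i)}$ is non-zero and all other $f_{ij}$ vanish. Therefore
$$f(x_\theta(\kappa a_1\cdots a_s))=x_\theta\big(\kappa'h_{i_1}(a_1)\cdots h_{i_s}(a_s)\big)\qquad\hbox{with }\kappa'\neq0 .$$
The left side does not change when a factor $z\in R$ is moved from one $a_k$ to another. Fix $b_k\in J$ with $h_{i_k}(b_k)\neq0$. It follows that $\varphi(z)=h_{i_k}(zb_k)/h_{i_k}(b_k)$ is independent of $k$, and that $h_i(za)=\varphi(z)h_i(a)$ for all $i$ and all $a\in J$. Hence $\varphi:R\to K$ is a ring homomorphism.

If $\varphi(z)=0$, then $f$ kills $x_\theta(\kappa zJ^s)$, so $z=0$. Thus $\varphi$ extends to $K$. From $\varphi(a)h_i(b)=h_i(ab)=\varphi(b)h_i(a)$ we get $h_i=c_i\varphi$ on $J$ with $c_i\in K^*$, and this defines $c$. By (\ref{equiv}),
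\begin{equation}\label{torus}
\alpha_{\sigma(i)}(f(t))=\varphi(\alpha_i(t))\qquad\hbox{for }t\in T_0 .
\end{equation}
So $\varphi(\Lambda)\subseteq R$. Since $R'$ is integral over $\Lambda$, we have $\varphi(R')\subseteq R'$.

{\bf Step 3.} We show that $f(H\cap N_k)\subseteq N_k$. Let $n\in H\cap N$ and $0\neq a\in J$. The commutator $[x_i(a),n,\dots,n]$ with $s$ entries $n$ is trivial, and its image has class $(1-\alpha_{\sigma(i)}(f(n)))^sh_i(a)E_{\sigma(i)}$ modulo $N_2$. As $i$ is arbitrary, $f(n)\in N$.

Suppose that $n\in H\cap N_k$ and $f(n)\in N_j\setminus N_{j+1}$ with $j<k$. By (\ref{climb}), some commutator of $f(n)$ with $s-j$ elements of the form $f(x_i(a))$ is non-trivial. The corresponding commutator of $n$ lies in $N_{k+s-j}=1$, a contradiction.

So $f$ induces a homomorphism $F$ of graded Lie rings, defined on $\bigoplus\mathfrak h_k$, where $\mathfrak h_k$ is the image of $H\cap N_k$ in $N_k/N_{k+1}$.

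{\bf Step 4.} Extend $\sigma$ linearly to $\Z\Phi$. Write a positive root $\alpha$ as a sum of simple roots whose partial sums are roots, and take the corresponding brackets. We obtain a non-zero ideal $J_\alpha\subseteq J$ and an element $y_\alpha\in\bigoplus KE_\beta$ of weight $\sigma\alpha$ such that $F(aE_\alpha)=\varphi(a)y_\alpha$ for $a\in J_\alpha$. Further brackets with the groups $JE_i$ lead from $J_\alpha E_\alpha$ to $J'E_\theta$ for a non-zero ideal $J'$. So $y_\alpha\neq0$, because $f$ is not degenerate.

Hence $\sigma$ permutes the positive roots and is an automorphism of $\Phi$. It preserves root strings, so $n_{\sigma\alpha,\sigma\beta}=\pm n_{\alpha\beta}$ and $y_\alpha=\pm\alpha(c)E_{\sigma\alpha}$. Thus $F$ agrees on $\bigoplus J_\alpha E_\alpha$ with the map $F'$ described in (ii).

For $z\in U$ take $t\in T_0$ with $\alpha_i(t)=z$ for all $i$. On $N_k/N_{k+1}$ the element $t$ acts as $z^k$, and $f(t)$ acts as $\varphi(z)^k$ by (\ref{torus}). So $F-F'$ is $\varphi$-semilinear on $\mathfrak h_k$ over the ring $\Lambda_k$ generated by the $k$-th powers in $U$. Since $R$ is integral over $\Lambda_k$, there is a non-zero $b\in\Lambda_k\cap\bigcap_\alpha J_\alpha$. For $y\in\mathfrak h_k$ we get $\varphi(b)(F-F')(y)=(F-F')(by)=0$. This proves (ii). Finally (i) follows by applying (ii), with $k=1$, to $gx_i(a)g^{-1}$.
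\end{proof}

\begin{lemma}\label{rankone}
Let $\ell=1$ and suppose that $f$ is not degenerate. Let $\Lambda_H$ be the ring generated by $\theta(H)$ and $I_H=\{a\in R\mid x_\theta(a)\in H\}$. There are an additive map $h:I_H\to R$ and an injective ring homomorphism $\varphi:\Lambda_H\to R$ such that
$$f(x_\theta(a))=x_\theta(h(a)),\qquad h(za)=\varphi(z)h(a),\qquad\varphi(\theta(g))=\theta(f(g))$$
for $a\in I_H$, $z\in\Lambda_H$, $g\in H$. If $\theta(H)$ generates $K$ as a field, then $f$ is standard.
\end{lemma}

\begin{proof}
By (\ref{intoN}), $f(H\cap N)$ centralizes a non-trivial element of $N$, so it lies in $N$. This defines $h\neq0$, and $h(\theta(g)a)=\theta(f(g))h(a)$ for $g\in H$. Fix $b$ with $h(b)\neq0$ and put $\varphi(z)=h(zb)/h(b)$. This is the additive extension of $\theta(g)\mapsto\theta(f(g))$, so it is a ring homomorphism with the stated properties. If $\varphi(z)=0$, then $f$ kills $x_\theta(zI)$, so $z=0$.

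If $K$ is the field of fractions of $\Lambda_H$, then $\varphi$ extends to $K$ and $h(a)=h(b)\varphi(a/b)$. Also $\varphi(R')\subseteq R'$ by integrality.
\end{proof}

\section{$S$-arithmetic Borel groups : proof of Theorem B, part 1}\label{partone}

We start with the construction. As in \cite{KS} and \cite{Kap}, it uses conjugation by an element of the commensurator. Let $R$ be a finitely generated domain of Krull dimension $1$ and $G=B(\Phi,R)$. For $c\in T(K)$ put $H_c=G\cap c^{-1}Gc$ and $f_c(g)=cgc^{-1}$. Then $H_c$ consists of the elements $\prod x_\alpha(a_\alpha)\,t$ of $G$ with $\alpha(c)a_\alpha\in R$ for all $\alpha$. So
\begin{equation}\label{indexc}
[G:H_c]=\prod_{\alpha>0}[R:R\cap\alpha(c)^{-1}R]<\infty .
\end{equation}

\begin{lemma}\label{simple}
If $\theta(c)\notin R'$, then $f_c:H_c\to G$ is simple.
\end{lemma}

\begin{proof}
A non-trivial $f_c$-invariant normal subgroup contains some $x_\theta(a)$ with $a\neq0$. Then $\theta(c)^ka\in R$ for all $k\ge0$. As $R$ is Noetherian, $\theta(c)$ is integral over $R$.
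\end{proof}

From now until the end of Section \ref{parttwo}, $A$ is a ring of $S$-integers with $A^*$ infinite, $G=B(\Phi,A)$, and $v_\p$ is the valuation of a maximal ideal $\p$.

Given $\p$, choose $\lambda$ with $\lambda(\theta)>0$ and $w(\lambda)=\mu$ by Lemma \ref{roots}. By the approximation theorem there are $c_i\in K^*$ with $v_\p(c_i)=-\lambda(\alpha_i)$ that are integral at all other maximal ideals of $A$. For the corresponding $c$, the map $f_c$ is simple and $[G:H_c]=|A/\p|^\mu$. Since $T\subseteq H_c$ and $T$ maps onto $\Z$, every multiple of this degree occurs by Section \ref{selfsim}(c).

The converse rests on the following lemma, which holds in every rank.

\begin{lemma}\label{pole}
Let $G$ act faithfully and self-similarly, and suppose that each $f_\xi$ is degenerate or standard. Then there are a standard $f_\xi$, with data $\varphi,\sigma,c$, and maximal ideals $\p,\Pp$ of $A$ such that $v_\Pp\circ\varphi=v_\p$ and $v_\Pp(\theta(c))<0$. The orbit of $\xi$ has size divisible by $|A/\p|^\mu$.
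\end{lemma}

\begin{proof}
Let $f_\xi$ be standard and $\Pp$ a maximal ideal. Then $\p=A\cap\varphi^{-1}(\Pp)$ is maximal, $|A/\p|\leq|A/\Pp|$, and $v_\Pp\circ\varphi=e_\Pp v_\p$ for an integer $e_\Pp\geq1$. Assume that for every standard $f_\xi$ we have $e_\Pp\geq2$ at all poles $\Pp$ of $\theta(c)$. Put
$$M=\prod_{|A/\p|\leq D}\p^k .$$
Take $D$ and $k$ so large that the following hold. The group $x_\theta(M)$ lies in every $H_\xi$ and is killed by every degenerate $f_\xi$. For every standard $f_\xi$, each pole $\Pp$ of $\theta(c)$ in $A$ satisfies $|A/\Pp|\leq D$ and $v_\Pp(\theta(c))\geq-k$.

Then for $a\in M$ and $|A/\Pp|\leq D$ we have
$$v_\Pp(\theta(c)\varphi(a))\geq v_\Pp(\theta(c))+e_\Pp k\geq k,$$
and $\theta(c)\varphi(a)$ is integral at all other maximal ideals. By (ii), the normal subgroup $x_\theta(M)$ is $f_\xi$-invariant for every $\xi$. This contradicts faithfulness and proves the first statement.

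For the resulting $\xi,\p,\Pp$ put $\lambda(\alpha)=-v_\Pp(\alpha(c))$, so that $\lambda(\theta)>0$. If $\alpha(c)\varphi(a)\in A$, then $v_\p(a)\geq\lambda(\alpha)$. By (\ref{index}), $|A/\p|^{w(\lambda)}$ divides $[G:H_\xi]$, and $w(\lambda)\geq\mu$ by Lemma \ref{roots}.
\end{proof}

For $\ell\geq2$ the hypothesis of Lemma \ref{pole} holds by Proposition \ref{rigid}. This proves part 1 of Theorem B.

\section{Finite-state actions : proof of Theorem B, part 2}\label{parttwo}

\begin{lemma}\label{fs}
Let $R$ be a finitely generated domain whose integral closure $R'$ is the ring of $S$-integers of $K$. Let $b\in K\setminus R'$ satisfy $|b|_v\leq1$ for all $v\in S$, with strict inequality at the archimedean places. Let $\lambda\neq0$ be a dominant coweight, and define $c$ by $\alpha(c)=b^{\lambda(\alpha)}$. Then $f=f_c$ and a suitable transversal give a faithful, transitive, finite-state action of $B(\Phi,R)$.
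\end{lemma}

\begin{proof}
The action is faithful by Lemma \ref{simple}. We have $B(\Phi,R)=V\rtimes L$, where $V$ is generated by the root subgroups with $\lambda(\alpha)>0$, and $L$ by $T$ and the remaining ones. Since $c$ centralizes $L$, we can choose the transversal $Y$ in $V$.

Let $g=nl$ with $n\in V$ and $l\in L$, and suppose that $g$ sends $y_1\cdots y_k$ to $y_1'\cdots y_k'$. Put $\tilde y=lyl^{-1}$. By induction the state of $g$ at $y_1\cdots y_k$ is $n_kl$, where
$$n_k=f(y_k')^{-1}f^2(y'_{k-1})^{-1}\cdots f^k(y_1')^{-1}\,f^k(n)\,f^k(\tilde y_1)\cdots f(\tilde y_k)$$
and $f$ denotes conjugation by $c$ on $V(K)$. Each factor is $f^j(z)$ with $z$ in a fixed finite subset of $V$, and each $j$ occurs at most three times.

Let $v\in S$ be non-archimedean. For large $M$, the elements $\prod x_\alpha(a_\alpha)$ of $V(K)$ with $|a_\alpha|_v\leq M^{\operatorname{ht}\alpha}$ form an $f$-stable subgroup that contains this finite set. If $v$ is archimedean, then $f^j(z)$ tends to $1$ exponentially fast in a faithful matrix representation, so the products above are bounded. Thus the coordinates of the $n_k$ are $S$-integers that are bounded at every place of $S$. There are only finitely many such $S$-integers.
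\end{proof}

Suppose that $K$ is $\mathbb Q$ or a rational function field, and let $|A/\p|=q$. In the first case take $b=1/q$. In the second take a function $b$ whose only pole is a simple pole at $\p$. Let $\lambda$ be the $i$-th fundamental coweight, where $r_i=\nu$. By (\ref{indexc}), the action of Lemma \ref{fs} has degree $q^\nu$, and Section \ref{selfsim}(c) gives all its multiples. This argument is valid for $\ell=1$ too.

We turn to the lower bound. Normalize the absolute values of $K$ so that the product formula holds, and for $a\in K^*$ put
$$\delta(a)=-\sum_{v\in S}\log|a|_v=-\sum_\Pp v_\Pp(a)\log|A/\Pp| .$$
The next result says that a finite-state action cannot expand on average. For finitely generated nilpotent groups a restriction of this kind, in terms of eigenvalues, is due to Bondarenko and Kravchenko \cite{BK}. Here the transversal may have arbitrary components in $T$, and we use the standard convergence of products of random affine maps.

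\begin{prop}\label{drift}
Consider a finite-state self-similar action of $G$ in which $f=f_\xi$ is standard. Then $\varphi$ is an automorphism of $A$, and $\sum_{i\in O}\delta(c_i)\geq0$ for every orbit $O$ of $\sigma$ on $\{1,\dots,\ell\}$.
\end{prop}

\begin{proof}
Let $H_k$ be the stabilizer of the word $\xi^k$. The state map at $\xi^k$ is $f^k:H_k\to G$.

\medskip
{\bf Claim 1} The map $\varphi$ has finite order.

\medskip
A global field has finitely many automorphisms, so it suffices to prove that $\varphi(K)=K$. This is clear for number fields. For a function field put $\deg z=[K:\F_p(z)]$ if $z$ is not constant, and $\deg z=0$ otherwise. Then $\deg(zz')\leq\deg z+\deg z'$, $\deg z^n=n\deg z$ for $n\ge1$, and $\deg\varphi(z)=[K:\varphi(K)]\deg z$.

Take $t\in T$ with $\theta(t)$ not constant, and let $C$ be the maximum of $\deg\theta(t')$ over the states $t'$ of $t$. Given $k$, choose $n\geq1$ with $t^n\in H_k$. Then $f^k(t^n)$ is a product of $n$ states of $t$, and $\theta(f^k(t^n))=\varphi^k(\theta(t))^n$ by (i). Hence $[K:\varphi(K)]^k\deg\theta(t)\leq C$ for all $k$. This proves Claim 1.

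\medskip
It follows that $\varphi(A)=A$ and $\delta\circ\varphi=\delta$. Fix $k\ge1$ with $\varphi^k=1$ and $\sigma^k=1$, fix $i\in O$, and write $\pi=\pi_i$. Put $b=\prod_{j=0}^{k-1}\varphi^{k-1-j}(c_{\sigma^j(i)})$. Then $\delta(b)$ is a positive multiple of $\sum_{j\in O}\delta(c_j)$.

\medskip
{\bf Claim 2} There is an affine map $\gamma(z)=bz+z_0$ of $K$ such that $\pi(f^k(g))=\gamma\,\pi(g)\gamma^{-1}$ for all $g\in H_k$.

\medskip
Write $\pi(g)(z)=\alpha_i(g)z+a(g)$. By (i), $\alpha_i(f^k(g))=\alpha_i(g)$. So $D(g)=a(f^k(g))-ba(g)$ satisfies $D(gg')=D(g)+\alpha_i(g)D(g')$. By (ii), $D$ vanishes on $N\cap H_k$, which contains $[H_k,H_k]$. Thus $D(gg')=D(g'g)$. Choosing $g'$ with $\alpha_i(g')\neq1$, we get $D(g)=z_0(1-\alpha_i(g))$ for a constant $z_0$. This proves Claim 2.

\medskip
Let $Y$ be the $G$-orbit of $\xi^k$. For $y\in Y$ choose $t_y\in G$ with $t_y(\xi^k)=y$, and put $s_y=t_y|_{\xi^k}$ and $\tau_y=\pi(t_y)\gamma^{-1}\pi(s_y)^{-1}$. Since $g|_y\,s_y=s_{g(y)}f^k(t_{g(y)}^{-1}gt_y)$, Claim 2 gives
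\begin{equation}\label{cocycle}
\pi(g)\,\tau_y=\tau_{g(y)}\,\pi(g|_y)\qquad\hbox{for }g\in G,\ y\in Y .
\end{equation}
The linear coefficient $m_y$ of $\tau_y$ lies in $b^{-1}A^*$, so $\sum_{v\in S}\log|m_y|_v=\delta(b)$.

Suppose that $\delta(b)<0$. Then $\sum_{y\in Y}\log|m_y|_v<0$ for some $v\in S$. Give $Y^{\mathbb N}$ the uniform Bernoulli measure. It is $G$-invariant, because $G$ permutes each $Y^n$. By the strong law of large numbers, $|m_{y_1}\cdots m_{y_n}|_v$ decays exponentially for almost every $\omega=y_1y_2\cdots$. For such $\omega$ the sequence $\tau_{y_1}\cdots\tau_{y_n}(z)$ converges in $K_v$ to a limit $\Theta(\omega)$ independent of $z$.

Write $g(\omega)=y_1'y_2'\cdots$. Iterating (\ref{cocycle}) gives
$$\pi(g)\,\tau_{y_1}\cdots\tau_{y_n}(0)=\tau_{y'_1}\cdots\tau_{y'_n}\big(\pi(g|_{y_1\cdots y_n})(0)\big).$$
Since $g$ has finitely many states, $\pi(g)\Theta(\omega)=\Theta(g(\omega))$ almost surely. So the distribution of $\Theta$ is a probability measure on $K_v$ that is invariant under all translations by $A$. But $A$ is unbounded in $K_v$, so every ball has infinitely many disjoint translates and must have measure zero. This contradiction shows that $\delta(b)\geq0$.
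\end{proof}

We now finish the proof of Theorem B. Consider a faithful finite-state action, and take the letter $\xi$ given by Lemma \ref{pole}. For each maximal ideal $\Pp$ put $\lambda_\Pp(\alpha)=-v_\Pp(\alpha(c))$. Then $\lambda_\Pp(\theta)>0$ for at least one $\Pp$. As $\varphi$ is an automorphism of $A$, (\ref{index}) shows that $[G:H_\xi]$ is divisible by $\Delta=\prod_\Pp|A/\Pp|^{w(\lambda_\Pp)}$. By (\ref{twow}),
$$2\log\Delta=\sum_\Pp\|\lambda_\Pp\|\log|A/\Pp|+\sum_ir_i\,\delta(c_i).$$
The $r_i$ are constant on the orbits of $\sigma$, so the second sum is non-negative by Proposition \ref{drift}. If at least two $\lambda_\Pp$ are non-zero, the first sum is at least $2\nu\log q$.

Otherwise exactly one $\lambda_\Pp$ is non-zero, and $\delta(c_i)=\lambda_\Pp(\alpha_i)\log|A/\Pp|$. The integers $\sum_{i\in O}\lambda_\Pp(\alpha_i)$ are non-negative. They are not all zero, because $\lambda_\Pp(\theta)>0$ and $\sigma\theta=\theta$. So both sums are at least $\nu\log q$.

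In either case $\Delta\geq q^\nu$. In characteristic $p$ both numbers are powers of $p$, so $q^\nu$ divides $\Delta$. \qed

\section{Triangular matrix groups : proof of Theorem A}

Here $K=\F_p(x)$, $q=p^e$ and $\mu=\nu=m-1$, and every residue field of $A$ has order divisible by $q$. The paragraph after Lemma \ref{fs} shows that 3) implies 1), and 1) obviously implies 2). It remains to prove the last statement of the theorem, which also shows that 2) implies 3). For $m\geq3$ it is contained in Theorem B.

Let $m=2$, so that $G=A\rtimes A^*$. Suppose that in some faithful self-similar action no index $[G:H_\xi]$ is divisible by $p^e$.

Assume first that $e=1$. The index $[N:N\cap H_\xi]$ is a power of $p$ that divides $[G:H_\xi]$, so $N\subseteq H_\xi$. Since $N=\{g\in G\mid g^p=1\}$, it is $f_\xi$-invariant for all $\xi$. This contradicts faithfulness.

Now let $e\geq2$. All monic irreducible polynomials of degree less than $e$ are among the $P_i$. So $x$ and $x-1$ are units, and $n\geq e$. Let $L$ be the field generated by $\theta(H_\xi)$. The index of $\theta(H_\xi)$ in $A^*$ divides $[G:H_\xi]$, whereas $A^*\cap K^p$ has index $p^n$. Hence $L\not\subseteq K^p$, and so $K/L$ is separable.

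On the other hand $L$ contains $y^{p^j}$ and $z^{p^j}$ for some $j\ge0$, where $y=(x-1)^k$, $z=x^k$ and $k$ is prime to $p$. The field $\F_p(y,z)$ is separable over $\F_p(z)$, so it is stable under the derivation $d/dz$. It therefore contains $dy/dz=((x-1)/x)^{k-1}$ as well as $y/z=((x-1)/x)^k$, and so it equals $K$. Thus $K^{p^j}\subseteq L$, and $K/L$ is also purely inseparable. Hence $L=K$.

By Lemma \ref{rankone} every $f_\xi$ is degenerate or standard. Lemma \ref{pole} now gives an orbit of size divisible by $p^e$, a contradiction. \qed

\section{Rings of higher Krull dimension : proof of Theorem C}\label{higher}

Clearly 1) implies 2). Suppose that $\dim R=1$. An element $b$ as in Lemma \ref{fs} exists. In a number field take the inverse of a prime number that lies under no place of $S$. In a function field take, by Riemann--Roch, a non-constant function whose only pole is outside $S$. So 1) holds in this case.

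The other case of 3) is covered by the next lemma, which also shows that the groups of \cite[Theorem D]{KS} are automata groups. We replace the virtual endomorphism of \cite{DS1} by a Cartier operator. The element $\eta$ below is a test element in the sense of Hochster and Huneke.

\begin{lemma}\label{cartier}
Let $R$ be an infinite domain of characteristic $p$ and $Q$ a finitely generated subgroup of $R^*$. Suppose that $R$ is a finite module over the subring $\Lambda$ generated by $Q$. Then $R\rtimes Q$ is a transitive automata group.
\end{lemma}

\begin{proof}
Let $L$ be the field of fractions of $\Lambda$. Consider the additive maps $C:L\to L$ with $C(z^pa)=zC(a)$ for all $z,a\in L$. They form a vector space over $L$ under $(b\cdot C)(a)=C(ba)$. It has dimension one, being isomorphic to $\operatorname{Hom}_{L^p}(L,L^p)$. Choose a basis $\epsilon_1,\dots,\epsilon_k\in\Lambda$ of $L$ over $L^p$, and define such maps $C_j$ by $a=\sum_jC_j(a)^p\epsilon_j$.

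Identify the $\Lambda$-module $R$ with a submodule of $\Lambda^r$ that contains $z_0\Lambda^r$, where $0\neq z_0\in\Lambda$. Since $\Lambda$ is finite over its subring of $p$-th powers, some non-zero multiple $C$ of $C_1$ satisfies $C(\Lambda)\subseteq z_0\Lambda$. Write $C_j(a)=C(b_ja)$. Choose $0\neq\eta\in\Lambda$ with $\eta b_j\in\Lambda$ for all $j$, and a maximal ideal $\m$ of $\Lambda$ with $\eta\notin\m$.

\medskip
{\bf Claim} If $J\subseteq\m$ is an ideal of $\Lambda$ and $C(J)\subseteq J$, then $J=0$.

\medskip
Indeed, for $a\in J$ we have $\eta C_j(a)=C(\eta^pb_ja)\in J$. So $\eta^pa=\sum_j(\eta C_j(a))^p\epsilon_j\in J^2$. Thus $J_\m=J_\m^2$, and $J=0$ by Nakayama's lemma.

\medskip
Let $C$ act on $\Lambda^r$ coordinatewise, so that $C(R)\subseteq R$. The map $u\mapsto u^p$ is injective on $Q$. Put $H=(R\cap\m\Lambda^r)\rtimes Q^p$ and $f(a,u^p)=(C(a),u)$. This is a virtual endomorphism. An $f$-invariant normal subgroup meets $R$ in a $C$-stable submodule of $\m\Lambda^r$, whose coordinate projections vanish by the Claim. A normal subgroup that meets $R$ trivially is trivial, so $f$ is simple.

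Let $|u|$ be the maximum norm of the image of $u\in Q$ in the free abelian quotient of $Q$ by its torsion, with respect to a fixed basis. Let $a_1,\dots,a_t$ generate $R$ over $\Lambda$. Let $V_n$ be the $\F_p$-span of the elements $ua_j$ with $|u|\leq n$, and $\Omega_n=\{(a,u)\mid a\in V_n,\ |u|\leq n\}$. These finite sets exhaust the group.

Every $u\in Q$ is $z^pu_0$ with $u_0$ in a fixed finite set and $|z|\leq|u|/p+O(1)$, and then $C(ua_j)=zC(u_0a_j)$. Hence $f(\Omega_n\cap H)\subseteq\Omega_{n/p+O(1)}$. Multiplication on either side by a fixed element maps $\Omega_n$ into $\Omega_{n+O(1)}$. So for any transversal, $\Omega_n$ is closed under taking states when $n$ is large.
\end{proof}

The following theorem shows that 2) implies 3) and completes the proof of Theorem C. In characteristic $0$ its last step is the idea used for $\Z\wr\Z$ in \cite{DS2}.

\begin{theorem}
Let $G=B(\Phi,R)$ be finitely generated and $\dim R\geq2$. Suppose that $\ell\geq2$ or that $R$ has characteristic $0$. Then no virtual endomorphism $f:H\to G$ is simple.
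\end{theorem}

\begin{proof}
The group $R^*$ is infinite, since otherwise $R$ would be integral over its prime ring. We use the notation of Section \ref{structure}, and we may assume that $f$ is not degenerate. Put $I_H=\{a\in R\mid x_\theta(a)\in H\}$.

By Proposition \ref{rigid} and Lemma \ref{rankone}, $f(x_\theta(a))=x_\theta(h(a))$ for $a\in I_H$. Here $h$ is semilinear with respect to an injective ring homomorphism $\varphi:\Lambda\to R$. Since $I_H$ spans $K$ over the field of fractions of $\Lambda$, the map $h$ extends semilinearly to $K$. The group $\varphi(U)$ has the same rank as $R^*$, so $R$ is a finite $\varphi(\Lambda)$-module.

Let $R_1$ be the $R$-module of all $z\in K$ such that $I'z\subseteq R$ for some ideal $I'$ of finite index in $R$. No prime of height one in $R'$ contains such an ideal, because $\dim R\geq2$. As $R'$ is the intersection of its localizations at these primes, $R_1\subseteq R'$. So $R_1$ is a finitely generated $R$-module, and $R_1/R$ is finite.

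The annihilator $\mathfrak a$ of $R_1/I_H$ in $\Lambda$ has finite index. For $z\in R_1$ we have $\varphi(\mathfrak a)h(z)=h(\mathfrak az)\subseteq R$, and $\varphi(\mathfrak a)R$ has finite index in $R$. Therefore
$$h(R_1)\subseteq R_1 .$$
It suffices to find a non-zero ideal $M$ of $R$ with $M\subseteq I_H$ and $h(M)\subseteq M$, for then $x_\theta(M)$ is normal and $f$-invariant. In characteristic $0$ take $M=nR_1$, where $n=[R_1:I_H]$.

Now let $\ell\geq2$. Then $h=\pm\theta(c)\varphi$, with $\varphi(R')\subseteq R'$ and $\pm\theta(c)=h(1)\in R'$. Let $\m$ be the intersection of the maximal ideals of $R'$ of index at most $D$, where $D=|R'/\mathfrak aR'|$. The preimage under $\varphi$ of such an ideal is again one of them, so $\varphi(\m)\subseteq\m$. Some power of $\m$ lies in $\mathfrak aR'$. By the Artin--Rees lemma for the $\Lambda$-modules $R_1\subseteq R'$, for large $k$ we have
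$$M=\m^k\cap R_1\subseteq\mathfrak aR_1\subseteq I_H .$$
This $M$ is a non-zero ideal of $R$, and $h$ preserves both $\m^k$ and $R_1$.
\end{proof}

\end{document}
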